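\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ii}{{\rm i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}

\begin{document}
\begin{center}
{\large\bf The $N$-soliton solution of multi-component modified nonlinear
Schr\"odinger equations with independent Kerr and self-steepening couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT}\par
A determinantal bright $N$-soliton solution is obtained for the $n$-component modified nonlinear
Schr\"odinger equation in which the Kerr term and the self-steepening term are governed by two
arbitrary Hermitian matrices $M$ and $\Gamma$. Matsuno's formulas are the case of proportional
matrices. All these solutions are shown to be regular if and only if, apart from a common kernel,
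$M+\kappa\Gamma$ is positive definite for some real $\kappa$. In particular, $\Gamma$ may be
indefinite. For completely general cubic couplings, two algebraic identities are proved to be
necessary and sufficient for the existence of $N$-soliton expansions. The collision law, a Lax
pair and the continuum limit are also given.

\section{Introduction}
The subject of this paper is the system
\begin{equation}
\ii q_t+q_{xx}+(q^\dagger Mq)\,q+\ii\left[(q^\dagger\Gamma q)\,q\right]_x=0. \label{sys}
\end{equation}
Here $q=q(x,t)$ is a column vector with $n$ complex components, the dagger is the Hermitian
conjugate, and $M$ and $\Gamma$ are constant Hermitian matrices with no relation between them.
If $M={\rm diag}(\mu_k)$ and $\Gamma={\rm diag}(\gamma_k)$, each intensity $|q_k|^2$ enters with
its own Kerr coefficient $\mu_k$ and its own self-steepening coefficient $\gamma_k$.
Off-diagonal elements describe coherent coupling.

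For $M=\mu I$ and $\Gamma=\gamma I$, \eqref{sys} is the integrable modified nonlinear
Schr\"odinger (NLS) system of Hisakado, Iizuka and Wadati \cite{HIW,HW}. Matsuno found its bright
$N$-soliton solution for $n=2$ \cite{M1}, and then for every $n$ and for the continuum limit
\cite{M2}. A Darboux transformation was given in \cite{Zh}. Later, Matsuno treated nonzero
boundary conditions with $M=\mu\Sigma$, $\Gamma=\gamma\Sigma$ and $\Sigma={\rm diag}(\pm1)$
\cite{M3}. In all these works the two matrices are proportional. The proofs in \cite{M1,M2,M3}
rely on this, since they start by removing $M$ with a Galilean transformation. The case $\Gamma=0$
with arbitrary $M$ is classical \cite{DMKM}. Geng, Li and Xue \cite{GLX} proposed an integrable
$(m+n)$-component equation that contains both the vector NLS and the vector derivative NLS
equations. We have not compared it with \eqref{sys} term by term, and we claim no priority for
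the case in which $M$ and $\Gamma$ act on complementary groups of components. For general cubic
couplings of only one of the two types, the existence of higher symmetries is known to be
equivalent to the Jordan identity; see \cite{Sv} for the NLS type and \cite[Theorem 6.4]{So} for
the derivative type.

Our aim is to remove the proportionality assumption and to find how far the $N$-soliton solution
extends. We construct it for every pair $(M,\Gamma)$ and determine exactly the pairs for which it
is always regular. We then characterize all cubic Kerr and self-steepening couplings that admit
$N$-soliton expansions. The results are stated in Sec.~2 and proved in Secs.~3--5. Collisions and
some further consequences are discussed in Sec.~6.

\section{Bilinear form and $N$-soliton solution}
\subsection{Bilinear form}
Let $f$ be a scalar and $g$ an $n$-component vector, both real analytic in $(x,t)$. Suppose that
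$f-1$, $g$ and their derivatives tend to zero as $x\to-\infty$, locally uniformly in $t$. We claim
that
\begin{equation}
q=\frac{g f^*}{f^2} \label{q}
\end{equation}
solves \eqref{sys} wherever $f\ne0$, provided that
\begin{gather}
(\ii D_t+D_x^2)\,g\cdot f=0, \label{b1}\\
D_xf\cdot f^*=\frac{\ii}{2}\,g^\dagger\Gamma g, \label{b2}\\
D_x^2f\cdot f^*=g^\dagger Mg+\frac{\ii}{2}\left(g^\dagger\Gamma g_x-g_x^\dagger\Gamma g\right).
\label{b3}
\end{gather}
The asterisk is the complex conjugate, and $D_x$, $D_t$ are Hirota's operators:
$D_xg\cdot f=g_xf-gf_x$, $D_x^2g\cdot f=g_{xx}f-2g_xf_x+gf_{xx}$, and so on.

Put $u=g/f$ and $s=f_x/f$. Divide \eqref{b1} by $f^2$ and \eqref{b2} by $|f|^2$. Add the
$x$-derivative of \eqref{b2} to \eqref{b3} and divide by $|f|^2$. This shows that the bilinear
system is equivalent to
\begin{gather}
\ii u_t+u_{xx}+2s_xu=0, \label{u1}\\
2(s-s^*)=\ii\,u^\dagger\Gamma u, \label{u2}\\
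2s_x=u^\dagger Mu+\ii\,u^\dagger\Gamma u_x. \label{u3}
\end{gather}
Let $\rho=u^\dagger\Gamma u$ and $J=\im(u^\dagger\Gamma u_x)$. Then
$2s_x=u^\dagger Mu-J+\ii\rho_x/2$, and \eqref{u1} gives $\rho_t=-(2J+\rho^2/2)_x$. For large
negative $x$, write $f^*/f=e^{-\ii\eta}$ with $\eta\to0$ as $x\to-\infty$. By \eqref{u2},
$\eta_x=\rho/2$, and hence $\eta_t=-J-\rho^2/4$. For $q=ue^{-\ii\eta}$ we obtain
\begin{align*}
e^{\ii\eta}(\ii q_t+q_{xx})&=-(u^\dagger Mu)u-\ii(\rho u)_x-\tfrac12\rho^2u,\\
e^{\ii\eta}\,\ii(\rho q)_x&=\ii(\rho u)_x+\tfrac12\rho^2u .
\end{align*}
Their sum is \eqref{sys}. After denominators are cleared, analyticity extends this identity to all
$(x,t)$, which proves the claim.

\subsection{$N$-soliton solution}
\begin{theorem}
Let $P$ be an $N\times N$ matrix whose eigenvalues have positive real parts, $C$ an $n\times N$
matrix with rows $c_1,\dots,c_n$, and $z=\exp(Px+\ii P^2t)z_0$ with $z_0\in\mathbb C^N$. Let $A$
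and $B$ be the unique solutions of
\begin{equation}
PA+AP^\dagger=\tfrac12\,zz^\dagger,\qquad
P^\dagger B+BP=C^\dagger MC+\ii\,C^\dagger\Gamma CP. \label{AB}
\end{equation}
Then, for arbitrary Hermitian $M$ and $\Gamma$, the determinants
\begin{equation}
f=\begin{vmatrix}A&I\\-I&B\end{vmatrix},\qquad
g_k=\begin{vmatrix}A&I&z\\-I&B&0\\0&-c_k&0\end{vmatrix},\quad(k=1,\dots,n), \label{fg}
\end{equation}
satisfy \eqref{b1}--\eqref{b3}, and \eqref{q} solves \eqref{sys} wherever $f\neq0$.
\end{theorem}

The $N$-soliton solution corresponds to $P={\rm diag}(p_1,\dots,p_N)$. If
$\alpha_1,\dots,\alpha_N$ are the columns of $C$, the elements of $A$ and $B$ are then
\begin{equation}
a_{jk}=\frac12\,\frac{z_jz_k^*}{p_j+p_k^*},\qquad
b_{jk}=\frac{\alpha_j^\dagger(M+\ii p_k\Gamma)\alpha_k}{p_j^*+p_k},\qquad
z_j=z_{0j}\,e^{p_jx+\ii p_j^2t}. \label{diag}
\end{equation}
For $M=\mu I$ and $\Gamma=\gamma I$ this is the solution of \cite{M1,M2}, whose polarization
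parameters are the complex conjugates of ours. Jordan blocks in $P$ give multiple-pole solutions.
The use of matrix equations to include these is a known device; see \cite{ADM,MY}.

\begin{theorem}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] For all $N$, $P$, $C$ and $z_0$ in Theorem 1, $f$ has no zero in the $(x,t)$ plane.
\item[(ii)] All one- and two-soliton solutions \eqref{diag} are locally bounded.
\item[(iii)] For every $a\in\mathbb C^n$,
\begin{equation}
a^\dagger\Gamma a=0\ \text{ and }\ a^\dagger Ma\le0\quad\Longrightarrow\quad Ma=\Gamma a=0.
\label{R}
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{General couplings}
Next we allow arbitrary coefficients for all the products $q_kq_l^*q_m$:
\begin{equation}
\ii q_t+q_{xx}+T(q,q,q)+\ii\left[S(q,q,q)\right]_x=0. \label{gen}
\end{equation}
The maps $T,S:(\mathbb C^n)^3\to\mathbb C^n$ are linear and symmetric in the outer arguments and
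antilinear in the middle one. We write
\[
\{a,b,c\}_\kappa=T(a,b,c)+\kappa S(a,b,c),
\]
and omit the subscript when it is $\kappa$.

Given $p_j$ with $\re p_j>0$ and $\alpha_j\in\mathbb C^n$ $(j=1,\dots,N)$, an
\emph{$N$-soliton expansion} is a formal power series solution of \eqref{gen} of the form
\begin{equation}
q=\sum_mq_m\,m=\sum_{j=1}^N\alpha_jz_j+(\text{terms of degree }3,5,\dots). \label{ser}
\end{equation}
The $q_m$ are constant vectors, and $m$ runs over the monomials in $z_j$, $z_j^*$ with one more
unstarred than starred factor. The $z_j$ are differentiated as in \eqref{diag}. Since the $z_{0j}$
are arbitrary, distinct monomials are regarded as independent. Every bright $N$-soliton formula of
Hirota's type yields such a series, so that this is a weak requirement.

\begin{theorem}
The following statements are equivalent.
\begin{enumerate}
\item[(i)] The system \eqref{gen} has a five-soliton expansion for all $p_j$ and $\alpha_j$.
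\item[(ii)] For all $N$, $p_j$ and $\alpha_j$, it has an $N$-soliton expansion that converges for
small $|z_1|,\dots,|z_N|$.
\item[(iii)] For all real $\kappa$ and all vectors $a,b,c,v,w$,
\begin{gather}
\{a,b,\{c,v,w\}\}=\{\{a,b,c\},v,w\}-\{c,\{b,a,v\},w\}+\{c,v,\{a,b,w\}\}, \label{J1}\\
T\bigl(S(a,a,a),a,w\bigr)=T\bigl(a,S(a,a,a),w\bigr). \label{J2}
\end{gather}
\end{enumerate}
\end{theorem}

\subsection{Remarks}
\noindent 1. A linear change of $q$ acts on $M$ and $\Gamma$ by a common congruence, and a
Galilean transformation adds a real multiple of $\Gamma$ to $M$. If $M$ and $\Gamma$ are linearly
independent, these operations cannot reduce \eqref{sys} to the systems of \cite{M1,M2,M3}.

\smallskip\noindent 2. Finsler's lemma \cite{Fi} says that if $a^\dagger Ma>0$ for all $a\ne0$ with
$a^\dagger\Gamma a=0$, then $M+\kappa\Gamma>0$ for some real $\kappa$. Thus, when $M$ and $\Gamma$
have no common kernel, \eqref{R} is equivalent to the existence of such a $\kappa$. It holds for
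every $\Gamma$ if $M>0$. By contrast, it fails for $(M,\Gamma)=(\mu\Sigma,\gamma\Sigma)\ne(0,0)$
whenever $\Sigma$ is indefinite.

\smallskip\noindent 3. Equation \eqref{J1} is the Jordan identity. If $S=0$ or $T=0$, \eqref{J2} is
trivial and we recover the conditions of \cite{Sv,So}. In general, \eqref{J2} does not follow from
\eqref{J1}. For example, the matrix equation
\[
\ii Q_t+Q_{xx}+QMQ^\dagger Q+\ii(Q\Gamma Q^\dagger Q)_x=0
\]
always satisfies \eqref{J1}, while \eqref{J2} requires that $QMQ^\dagger$ and $Q\Gamma Q^\dagger$
commute for all $Q$. For $2\times2$ matrices with $M=I$ and $\Gamma={\rm diag}(1,0)$, this fails at
$Q=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Hence Theorem 1 does not extend to
this matrix equation.

\section{Notation and basic formulas}
\subsection{Notation}
A block row operation gives $f=|I+AB|$. Where $f\ne0$, we define $N$-component vectors $\psi$ and
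$\phi$ by
\begin{equation}
\psi+A\phi=z,\qquad\phi=B\psi. \label{psi}
\end{equation}
The coefficient matrix of this system for $(\phi,\psi)$ is the matrix that defines $f$ in
\eqref{fg}. Expansion of the bordered determinant therefore gives $g_k=f\,c_k\psi$, that is,
\begin{equation}
u=C\psi.
\end{equation}

\subsection{Formulas for $A$ and $B$}
The equations \eqref{AB} are uniquely solvable because $P$ and $-P^\dagger$ have no common
eigenvalue. By uniqueness, $A=A^\dagger$ and $A=GA(0,0)G^\dagger$ with $G=\exp(Px+\ii P^2t)$. In
particular, $f$ and $g$ have the analyticity and decay assumed in Sec.~2.1, and
\begin{equation}
A_x=PA+AP^\dagger=\tfrac12zz^\dagger,\qquad
A_t=\ii(PA_x-A_xP^\dagger)=\tfrac{\ii}{2}(z_xz^\dagger-zz_x^\dagger). \label{Ax}
\end{equation}
It follows that
\begin{equation}
s={\rm tr}\left[(I+AB)^{-1}A_xB\right]=\tfrac12z^\dagger\phi. \label{s}
\end{equation}
Subtracting from the second equation of \eqref{AB} its Hermitian conjugate, we see that
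$W=B-B^\dagger-\ii C^\dagger\Gamma C$ satisfies $P^\dagger W+WP=0$. Thus $W=0$, and
\begin{equation}
B-B^\dagger=\ii\,C^\dagger\Gamma C,\qquad P^\dagger B+B^\dagger P=C^\dagger MC. \label{split}
\end{equation}
Conversely, \eqref{split} implies the equation for $B$ in \eqref{AB}. The point of \eqref{split} is
that $\Gamma$ and $M$ occur in separate equations.

\section{Proof of the $N$-soliton solution}
For Theorem 1 it suffices to verify \eqref{u1}--\eqref{u3} where $f\ne0$. We do this first and then
prove Theorem 2.

\subsection{Proof of Eq. \eqref{u1}}
Apply $\ii\partial_t+\partial_x^2$ to $(I+AB)\psi=z$. The right-hand side is annihilated, and
$\ii A_t+A_{xx}=zz_x^\dagger$ by \eqref{Ax}. Hence
\[
(I+AB)(\ii\psi_t+\psi_{xx})+z\,(z_x^\dagger\phi+z^\dagger\phi_x)=0 .
\]
By \eqref{s}, the last term is $2s_x(I+AB)\psi$. Therefore $\ii\psi_t+\psi_{xx}+2s_x\psi=0$, and
multiplication by $C$ gives \eqref{u1}.

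\subsection{Proof of Eq. \eqref{u2}}
From \eqref{psi} and \eqref{s}, $2s=\psi^\dagger B\psi+\phi^\dagger A\phi$. The second term is real.
Thus $2(s-s^*)=\psi^\dagger(B-B^\dagger)\psi=\ii u^\dagger\Gamma u$ by \eqref{split}.

\subsection{Proof of Eq. \eqref{u3}}
Differentiate $z=\psi+A\phi$, using $z_x=P\psi+PA\phi$ and $A_x=PA+AP^\dagger$. This gives
$AP^\dagger\phi+A\phi_x=P\psi-\psi_x$. Consequently,
\begin{align*}
2s_x&=(P\psi+PA\phi)^\dagger\phi+(\psi+A\phi)^\dagger\phi_x\\
&=\psi^\dagger P^\dagger\phi+\psi^\dagger\phi_x+\phi^\dagger(P\psi-\psi_x)\\
&=\psi^\dagger(P^\dagger B+B^\dagger P)\psi+\psi^\dagger(B-B^\dagger)\psi_x .
\end{align*}
By \eqref{split}, this is \eqref{u3}. Theorem 1 is proved.

\subsection{Proof of the regularity criterion}
The implication (i)$\Rightarrow$(ii) in Theorem 2 is clear.

\smallskip\noindent{\it (iii)$\Rightarrow$(i).}
Fix $(x,t)$ and let $\mathcal K=\ker(I+AB)$. Take $v\in\mathcal K$ and put $y=Bv$, so that $v=-Ay$.
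The number $v^\dagger Bv=-y^\dagger Ay$ is real. Hence \eqref{split} gives
$(Cv)^\dagger\Gamma Cv=0$ and
\[
(Cv)^\dagger MCv=v^\dagger P^\dagger y+y^\dagger Pv=-y^\dagger(AP^\dagger+PA)y
=-\tfrac12|z^\dagger y|^2 .
\]
By \eqref{R}, $MCv=\Gamma Cv=0$, and so $z^\dagger y=0$. In particular $B^\dagger v=Bv=y$, which
shows that $\mathcal K\subset\ker(I+AB^\dagger)$. The matrices $I+AB$, $I+BA$ and
$(I+BA)^\dagger=I+AB^\dagger$ have the same rank. Therefore
\begin{equation}
\mathcal K=\ker(I+AB^\dagger). \label{ker}
\end{equation}
Next, $z^\dagger y=0$ and \eqref{AB} give $Pv=AP^\dagger y$, while $MCv=0$ and \eqref{split} give
\begin{equation}
P^\dagger y=-B^\dagger Pv. \label{Py}
\end{equation}
Thus $(I+AB^\dagger)Pv=0$, and $\mathcal K$ is invariant under $P$ by \eqref{ker}. If
$\mathcal K\ne\{0\}$, we can choose $v\ne0$ in $\mathcal K$ with $Pv=pv$, $\re p>0$. Then
\eqref{Py} reads $P^\dagger y=-py$. Since $-p$ is not an eigenvalue of $P^\dagger$, we get $y=0$
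and $v=-Ay=0$. This contradiction proves that $f\ne0$.

\smallskip\noindent{\it (ii)$\Rightarrow$(iii).}
We first note that $q$ is unbounded near any zero $(x_0,t_0)$ of $f$. Indeed, $f(x,t_0)$ is analytic
in $x$ and not identically zero, so $s_x$ has a double pole at $x_0$. By \eqref{u3}, the meromorphic
function $u(x,t_0)$ must have a pole there, and $|q|=|u|$. It is therefore enough to produce a zero
of $f$ from a vector $a$ that violates \eqref{R}.

If $a^\dagger Ma<0$, take $N=1$, $p_1=1$ and $\alpha_1=a$. Then $f=1+(a^\dagger Ma)|z_1|^2/8$ has
zeros.

Suppose that $a^\dagger Ma=a^\dagger\Gamma a=0$ and $Ma\ne0$. Choose $b$ with $a^\dagger Mb=1$, put
$\delta=a^\dagger\Gamma b$, and fix a real $r>2+|\delta|$. There is a complex number $h$ with
\[
2\im h=b^\dagger\Gamma b,\qquad 2\re\left[h(r-\ii\delta)\right]=2r+b^\dagger Mb,
\]
because the coefficient $2(r+\im\delta)$ of $\re h$ in the second equation is nonzero. Set
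\[
P=\begin{pmatrix}0&-1\\1&r\end{pmatrix},\quad
z_0=\begin{pmatrix}0\\2\sqrt r\end{pmatrix},\quad C=(h^*a,\ b),\quad
B=\begin{pmatrix}-1&\ii h\delta\\0&h-1\end{pmatrix}.
\]
Direct multiplication verifies \eqref{split} and $P+P^\dagger=\frac12z_0z_0^\dagger$. Thus
$A(0,0)=I$ and $f(0,0)=|I+B|=0$. The matrix $P$ has distinct positive eigenvalues. A change of basis
in $\mathbb C^2$ leaves $f$ and $u$ unchanged, so this is a two-soliton solution of the form
\eqref{diag}.

Finally, if $Ma=0$ and $\Gamma a\ne0$, carry out the same construction for the pair
$(M+\Gamma,\Gamma)$ and then replace $P$ by $P-\ii I$. The same $B$ satisfies \eqref{split} for
$(M,\Gamma)$, and $A(0,0)=I$ is unchanged. This completes the proof of Theorem 2.

\section{Proof of the criterion for general couplings}
In Theorem 3, (ii) clearly implies (i). To derive (iii) from (i), we use the idea of Zakharov and
Schulman \cite{ZS} that amplitudes must vanish at resonances. The construction of solitons from
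perturbation series goes back to Hirota's method and to Rosales \cite{Ro}.

\subsection{Necessity of \eqref{J1} and \eqref{J2}}
For a monomial $m$, write $m_x=K_mm$ and $m_t=\ii\Omega_mm$. Equation \eqref{gen} amounts to
\begin{equation}
(K_m^2-\Omega_m)\,q_m+\sum_{m_1m_2^*m_3=m}\{q_{m_1},q_{m_2},q_{m_3}\}_{\ii K_m}=0. \label{rec}
\end{equation}
For $m=z_jz_kz_d^*$ with $j\ne k$, we have $K_m^2-\Omega_m=2(p_j+p_d^*)(p_k+p_d^*)$, and so
\begin{equation}
q_m=-\frac{\{\alpha_j,\alpha_d,\alpha_k\}_{\ii(p_j+p_k+p_d^*)}}{(p_j+p_d^*)(p_k+p_d^*)}.
\label{third}
\end{equation}

In the rest of this subsection, $j,k,l$ stand for $1,2,3$ in some order, and $d,e$ for $4,5$ in
some order. Take $K,\xi_1,\xi_2,\xi_3$ as free complex parameters, and let $\xi_4,\xi_5$ be the
roots of
\[
\xi^2-(\xi_1+\xi_2+\xi_3)\xi+\xi_1\xi_2+\xi_2\xi_3+\xi_3\xi_1=0 .
\]
Put $p_l=K+\xi_l$ and $p_d^*=-K-\xi_d$. At $K=5$ and $\xi_1=\xi_2=\xi_3=-4$ we have $p_l=1$ and
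$p_d^*=1\pm2\sqrt3\,\ii$. In a neighborhood of this point, all five $p$'s have positive real parts
and $\xi_4,\xi_5$ are holomorphic. The quadratic equation gives
\begin{equation}
(\xi_l-\xi_4)(\xi_l-\xi_5)=\xi_j\xi_k,\qquad\prod_{l=1}^3(\xi_l-\xi_d)=\xi_1\xi_2\xi_3.
\label{prod}
\end{equation}
It also gives $K_m=K$ and $\Omega_m=K^2$ for $m=z_1z_2z_3z_4^*z_5^*$. For this monomial, the sum in
\eqref{rec} must therefore vanish.

Let $\kappa=\ii K$ and define
\begin{align*}
E'_{ld}&=\{S(\alpha_j,\alpha_d,\alpha_k),\alpha_e,\alpha_l\},&
E_{ld}&=\{T(\alpha_j,\alpha_d,\alpha_k),\alpha_e,\alpha_l\}+\kappa E'_{ld},\\
F'_l&=\{\alpha_j,S(\alpha_4,\alpha_l,\alpha_5),\alpha_k\},&
F_l&=\{\alpha_j,T(\alpha_4,\alpha_l,\alpha_5),\alpha_k\}+\kappa F'_l .
\end{align*}
These are polynomials in $\kappa$ that do not depend on the $\xi$'s. Substitute \eqref{third} into
\eqref{rec}, remembering that scalars in the middle argument are conjugated. The result is
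\[
\sum_{l,d}\frac{E_{ld}+\ii(\xi_e-\xi_l)E'_{ld}}{(\xi_j-\xi_d)(\xi_k-\xi_d)}
+\sum_l\frac{F_l+\ii(\xi_j+\xi_k)F'_l}{(\xi_l-\xi_4)(\xi_l-\xi_5)}=0 .
\]
Multiplying by $\xi_1\xi_2\xi_3$ and using \eqref{prod}, we find
\begin{equation}
\sum_l\Bigl[\sum_d(\xi_l-\xi_d)E_{ld}+\xi_lF_l\Bigr]
+\ii\sum_l\xi_j\xi_k\left(F'_j+F'_k-E'_{l4}-E'_{l5}\right)=0. \label{res}
\end{equation}
The two sums are homogeneous in the $\xi$'s of degrees one and two, so each vanishes separately.
The discriminant of the quadratic equation is a quadratic form of rank three, and hence not the
square of a linear form. Thus $\xi_1,\xi_2,\xi_3,\xi_4$ are linearly independent functions.
Eliminate $\xi_5=\xi_1+\xi_2+\xi_3-\xi_4$. The coefficient of $\xi_3$ in the first sum and that of
$\xi_1\xi_2$ in the second give
\[
E_{34}=E_{25}-F_3+E_{15},\qquad E'_{34}+E'_{35}=F'_1+F'_2 .
\]
These polynomial identities hold on an open set of $\kappa$, and therefore for all $\kappa$. For
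real $\kappa$, the first is \eqref{J1} with
$(a,b,c,v,w)=(\alpha_3,\alpha_5,\alpha_1,\alpha_4,\alpha_2)$. The second becomes \eqref{J2} when
$\kappa=0$, $\alpha_3=w$ and the other four vectors equal $a$.

\subsection{A pair of Riccati equations}
Assume (iii). Let $\kappa$ be real and $\sigma=S(q,q,q)$. We need the identities
\begin{gather}
\{\sigma,q,w\}=\{q,\sigma,w\}, \label{i1}\\
2\{w,q,\{q,q,w\}\}-\{q,q,\{w,q,w\}\}=\{w,\{q,q,q\},w\}, \label{i2}\\
\{w,q,\{w,v,w\}\}=\{w,v,\{w,q,w\}\}. \label{i3}
\end{gather}
The $T$ part of \eqref{i1} is \eqref{J2}. Its $S$ part is the coefficient of $\kappa^2$ in
\eqref{J1} with $a=b=c=v=q$. Equation \eqref{i2} is \eqref{J1} with $a=b=v=q$ and $c=w$. For
\eqref{i3}, put $a=c=w$ and $b=q$ in \eqref{J1}, interchange $q$ and $v$, and subtract.

For an arbitrary function $q(x,t)$, let $R$ be the left-hand side of \eqref{gen}. Put
$v=\ii q_x-\sigma+\kappa q$ and
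\begin{equation}
\begin{split}
X(w)&=-\ii\kappa w+q+\tfrac12\{w,q,w\},\\
Y(w)&=-\ii\kappa^2w+v+\ii\{q,q,w\}+\tfrac12\{w,v,w\}.
\end{split} \label{XY}
\end{equation}
With the prime denoting the derivative with respect to $w$, we claim that
\begin{equation}
X_t-Y_x+X'Y-Y'X=-\ii R+\tfrac{\ii}{2}\{w,R,w\}. \label{zc}
\end{equation}
The terms of degrees $0,1,2,3$ in $w$ on the left are
\begin{align*}
Z_0&=q_t-v_x-\ii\kappa v+\ii\kappa^2q-\ii\{q,q,q\},\\
Z_1&=\{v,q,w\}-\{q,v,w\}-\ii\{q_x,q,w\}-\ii\{q,q_x,w\},\\
Z_2&=\tfrac12\{w,\,q_t-v_x-\ii\kappa v+\ii\kappa^2q,\,w\}
+\ii\{w,q,\{q,q,w\}\}-\tfrac{\ii}{2}\{q,q,\{w,q,w\}\},\\
Z_3&=\tfrac12\{w,q,\{w,v,w\}\}-\tfrac12\{w,v,\{w,q,w\}\}.
\end{align*}
Inserting $v$ gives $Z_0=-\ii R$ and $Z_1=\{q,\sigma,w\}-\{\sigma,q,w\}$. By
\eqref{i1}--\eqref{i3}, $Z_1=Z_3=0$ and $Z_2=\frac12\{w,Z_0,w\}$. This proves \eqref{zc}.

If we write $\{w,v,w\}$ as $\{w,\ii q_x-\sigma,w\}+\kappa\{w,q,w\}$, then $X$ and $Y$ are
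polynomials in $\kappa$, and \eqref{zc} holds for complex $\kappa$. From now on $\kappa=\ii\lambda$.

\subsection{Construction of the expansion}
We construct $q$ together with a series $w=\sum_mw_m(\lambda)\,m$. For $m=z_j$, put $q_m=\alpha_j$
and $w_m=\alpha_j/(p_j-\lambda)$. For $\deg m>1$, define recursively
\begin{equation}
\begin{gathered}
H_m(\lambda)=\frac12\sum_{m_1m_2^*m_3=m}\{w_{m_1},q_{m_2},w_{m_3}\}_{\ii\lambda},\\
q_m=-H_m(K_m),\qquad w_m=\frac{H_m(\lambda)-H_m(K_m)}{K_m-\lambda}.
\end{gathered} \label{H}
\end{equation}
By induction, $H_m$ and $w_m$ are rational in $\lambda$, are $O(1/\lambda)$ at infinity, and have
poles only at those $p_j$ for which $z_j$ divides $m$. For such $j$ we have $\re K_m>\re p_j$, so
the definition makes sense. By construction, $w_x=X(w)$.

Let $\Delta=w_t-Y(w)$. Equation \eqref{zc} gives
\[
\Delta_x=\lambda\Delta+\{w,q,\Delta\}-\ii R+\tfrac{\ii}{2}\{w,R,w\}.
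\]
In degree one, $R$ vanishes, and hence so does $\Delta$. Suppose that both vanish in all degrees
less than $\deg m>1$. Then
\[
(K_m-\lambda)\Delta_m(\lambda)=-\ii R_m .
\]
Here $R_m$ does not depend on $\lambda$. Moreover, $\Delta_m$ is regular at $\lambda=K_m$, since it
is a polynomial in $\lambda$ and in the $w_{m'}$ with $m'$ dividing $m$. Setting $\lambda=K_m$ gives
$R_m=0$, and then $\Delta_m=0$. Thus $q$ is an $N$-soliton expansion.

\subsection{Convergence}
Let $r=1+\max_j\re p_j$ and $\|\chi\|=\sup_{\re\lambda\ge r}|\lambda\chi(\lambda)|$. There is a
constant $c$, depending only on $T$ and $S$, such that
\[
\|H_m\|\le c\sum_{m_1m_2^*m_3=m}\|w_{m_1}\|\,|q_{m_2}|\,\|w_{m_3}\|.
\]
Choose $d_0$ so that $\re K_m\ge r+1$ for $\deg m>d_0$. For these $m$ we have $|q_m|\le\|H_m\|$,
and on the line $\re\lambda=r$,
\[
|\lambda w_m|\le\frac{1+|\lambda|/|K_m|}{|K_m-\lambda|}\,\|H_m\|
\le\Bigl(\frac{2}{|K_m-\lambda|}+\frac1{|K_m|}\Bigr)\|H_m\|\le3\|H_m\|.
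\]
The maximum principle gives $\|w_m\|\le3\|H_m\|$. Hence the numbers
$\tau_d=\sum_{\deg m=d}(|q_m|+\|w_m\|)$ satisfy
\[
\tau_d\le4c\sum_{d_1+d_2+d_3=d}\tau_{d_1}\tau_{d_2}\tau_{d_3},\qquad(d>d_0).
\]
The series $\sum\tau_dy^d$ is therefore majorized by the solution of
$\tau=\sum_{d\le d_0}\tau_dy^d+4c\tau^3$ with $\tau(0)=0$. That solution is analytic at $y=0$ by the
implicit function theorem. This proves (ii) and completes the proof of Theorem 3.

\section{Concluding remarks}
\subsection{Collision of solitons}
For $N=1$ and $p_1=p$, put $\nu=\alpha_1^\dagger(M+\ii p\Gamma)\alpha_1/|\alpha_1|^2$. If
$\nu\ne0$, \eqref{diag} gives the total intensity
\begin{equation}
|q|^2=\frac{4(\re p)^2}{|\nu|\cosh\left[2\re p\,(x-2t\im p-x_0)\right]+\re\nu}, \label{one}
\end{equation}
with a real constant $x_0$. In the system of \cite{M1,M2}, $\nu=\mu+\ii\gamma p$ is independent of
the polarization. For \eqref{sys} it is not, and a collision can change the profile of $|q|^2$.

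Assume \eqref{R}, distinct velocities $2\im p_k$, $z_{0k}\ne0$, and
$(M\alpha_k,\Gamma\alpha_k)\ne(0,0)$ for all $k$. Then $B$ is invertible. Indeed, if $Bv=0$, then
\eqref{split} and \eqref{R} give $MCv=\Gamma Cv=0$. As in Sec.~4.4, $\ker B=\ker B^\dagger$ is
invariant under $P$. If it were nonzero, it would contain a coordinate vector, contrary to the
assumption on the $\alpha_k$. The same argument applies to every principal submatrix $B_{LL}$.

Fix $j$, keep $x-2t\im p_j$ bounded, and let $t\to\pm\infty$. Put
$L=\{k:\pm(\im p_j-\im p_k)>0\}$. Then $u$, which differs from $q$ by a scalar phase, is asymptotic
to the one-soliton solution with parameter $p_j$ and vector
\begin{equation}
\alpha_j^\pm=\theta\left(\alpha_j-C_LB_{LL}^{-1}B_{Lj}\right),\qquad
\theta=\prod_{k\in L}\frac{p_j-p_k}{p_j+p_k^*}, \label{coll}
\end{equation}
where $C_L$ consists of the columns $\alpha_k$ with $k\in L$. To see this, write \eqref{psi} as
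\[
\frac{\psi_k}{z_k}+\sum_l\frac{y_l}{2(p_k+p_l^*)}=1,\qquad y_k=z_k^*(B\psi)_k .
\]
For $k\in L$ we have $|z_k|\to\infty$, so in the limit the term $\psi_k/z_k$ drops out and
$(B\psi)_k=0$. For the other $k\ne j$ we have $z_k\to0$, and the limiting equations are
$\psi_k=y_k=0$. Hence $\psi=\psi_jv$, where $v_j=1$, $v_L=-B_{LL}^{-1}B_{Lj}$, and the other
components of $v$ vanish. Eliminating $y_L$ with Cauchy's determinant formula gives
\[
\psi_j=\theta z_j\left[1+\frac{\beta\,|\theta z_j|^2}{2(p_j+p_j^*)}\right]^{-1},\qquad
\beta=(Bv)_j=v^\dagger Bv .
\]
Since $v^\dagger P^\dagger Bv=p_j^*\beta$, \eqref{split} gives
$(p_j+p_j^*)\beta=(Cv)^\dagger(M+\ii p_j\Gamma)Cv$. Thus $C\psi$ is the stated one-soliton solution.
Its denominator does not vanish by Theorem 2, so the limiting linear system is nonsingular and the
passage to the limit is justified.

As an example, let $M=I$, $\Gamma={\rm diag}(1,-1)$, $\alpha_1=(1,1)^T$, $\alpha_2=(1,0)^T$ and
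$\im p_1>\im p_2$. Before the collision, the first soliton has $\nu=1$ and a ${\rm sech}^2$
intensity. By \eqref{coll}, the moduli of its two components are afterwards in the ratio
$|\theta|:1$ with $|\theta|<1$, so that
\[
\nu=1-\ii p_1\,\frac{1-|\theta|^2}{1+|\theta|^2}.
\]
This is not real. A soliton of NLS type has thus been converted into one of derivative NLS type.

\subsection{Lax pair}
For \eqref{sys}, we have $\{a,b,c\}=\frac12[(b^\dagger\Lambda a)c+(b^\dagger\Lambda c)a]$ with
$\Lambda=M+\ii\lambda\Gamma$. The equations $w_x=X(w)$ and $w_t=Y(w)$ are the projective form of
$\Psi_x=U\Psi$ and $\Psi_t=V\Psi$, where
\[
U=\begin{pmatrix}0&-\frac12q^\dagger\Lambda\\ q&\lambda I\end{pmatrix},\qquad
V=\begin{pmatrix}-\frac{\ii}{2}q^\dagger\Lambda q&-\frac12(h^\dagger+\ii\lambda q^\dagger)\Lambda\\[2pt]
h+\ii\lambda q&\ii\lambda^2I+\frac{\ii}{2}qq^\dagger\Lambda\end{pmatrix},
\]
and $h=\ii q_x-(q^\dagger\Gamma q)q$. The traces of $U$ and $V$ are constant. Hence, by \eqref{zc},
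the equation $U_t-V_x+[U,V]=0$ is equivalent to \eqref{sys}.

\subsection{Miscellaneous remarks}
\noindent 1. The proofs of Theorems 1 and 2 do not use the finiteness of $n$. They hold when $q$
takes values in a Hilbert space and $M$, $\Gamma$ are bounded self-adjoint operators. For example,
they apply to the $(2+1)$-dimensional nonlocal equation
\[
\ii q_t+q_{xx}+q\int_{-\infty}^\infty\mu(y)|q|^2dy
+\ii\left(q\int_{-\infty}^\infty\gamma(y)|q|^2dy\right)_x=0
\]
with arbitrary bounded real weights $\mu$ and $\gamma$. Constant weights were treated in \cite{M2}.

\smallskip\noindent 2. For general $T$ and $S$ satisfying \eqref{J1} and \eqref{J2}, Theorem 3 gives
solutions on any bounded time interval for sufficiently negative $x$. We have summed the series in
closed form only for \eqref{sys}. We do not know whether it is always a rational function of the
$z_j$ and $z_j^*$.

\smallskip\noindent 3. Only zero boundary conditions have been considered. The extension of the dark
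and bright-dark solutions of \cite{M3} to independent $M$ and $\Gamma$ is left open.

\end{document}
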